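\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Second-second moments of two observers: no Bell violation by position and momentum, unbounded violation by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two observers measuring position and momentum cannot reject local realism by moments of at most second order in each outcome, whatever the state and the inequality. This settles a problem left open by Bednorz. The result persists if one observer chooses among arbitrarily many quadratures of a mode. For general observables, we find inequalities in the same moments that are violated by a factor $M^{1-o(1)}$ with $M$ choices, while no theory can exceed $M$. The case of three or more quadratures on both sides remains open.
\end{abstract}

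\section{Introduction}

The argument of Einstein, Podolsky and Rosen \cite{epr} concerns the positions and momenta of two particles, while the standard tests of local realism \cite{bell,chsh} use two-valued outcomes. Positions and momenta, or quadratures of light, can be brought to this form by binning, and suitable states then violate Bell inequalities \cite{gil,yur}. It is much less clear what can be concluded from a few low moments of the unbinned outcomes.

Bell inequalities for moments of unbounded variables were introduced by Cavalcanti et al.\ \cite{cfrd}. Salles et al.\ \cite{salles} embedded them in a larger family and proved that two observers never violate any member of it. Moments up to the third order are always local, while four observers can violate a fourth-order inequality with positions and momenta \cite{bbb}. Bednorz \cite{bed} showed that two observers can reject local realism by \emph{second-second moments}, that is $\langle A^kB^l\rangle$ with $k,l\leq 2$. His examples use projections on qubits and give small violations. He asked for a violation by position and momentum or a proof that there is none, and also for a larger violation. More recently, an extensive numerical search for polynomial Bell inequalities violated by quadratures found no example \cite{lop}.

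In this paper we answer both questions. Our main result is that position and momentum satisfy \emph{every} second-second Bell inequality in \emph{every} state. This includes the inequalities given by positive polynomials that are not sums of squares. The proof applies a maximum principle to the joint probability densities of commuting quadratures. It reduces the problem from the four-dimensional phase space to a plane, where positive quartic polynomials are sums of squares by Hilbert's theorem \cite{hilbert}. We then show that the order of the moments is not the obstacle. With projections, the violation can grow exponentially with the dimension, or almost linearly with the number of choices, and the latter growth is essentially the fastest possible.

\section{Motivation -- phase-space models}

A homodyne detector or a linear amplifier records a quadrature together with Gaussian noise. The noise can be removed from the moments, at a cost that grows with their order \cite{bed}. Second-second moments of quadratures would therefore be a particularly simple test of local realism.

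Let $\hat A_1,\hat A_2$ be the position and momentum of one observer and $\hat B_1,\hat B_2$ those of the other, with
\begin{equation}
[\hat A_1,\hat A_2]=[\hat B_1,\hat B_2]=i.\label{ccr}
\end{equation}
The corresponding classical variables form the columns $A,B\in\mathbb R^2$ and $z=(A,B)$, with the Poisson brackets $\{z_a,z_b\}=\Omega_{ab}$, where $\{A_1,A_2\}=\{B_1,B_2\}=1$. We write $W^w$ for the Weyl (symmetrically ordered) operator of a polynomial $W(z)$, so that $\langle W^w\rangle$ is the average of $W$ over the Wigner function. For a real polynomial $Q$ of degree at most two we put $\hat Q=Q^w$. The Moyal product formula \cite{folland} gives
\begin{equation}
(Q^2)^w=\hat Q^2+\delta(Q),\qquad
\delta(Q)=\frac18\sum_{abcd}\Omega_{ac}\Omega_{bd}\,(\partial_a\partial_bQ)(\partial_c\partial_dQ).\label{moyal}
\end{equation}
In particular, $\delta(Q)=\frac12\det m$ if the second-degree part of $Q$ is $A^TmB$ with a real $2\times2$ matrix $m$.

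The usual phase-space distributions do not decide whether the moments are local. The Husimi function is positive, but its second moments are too large. The Wigner function has the right moments, but its negativity is visible already at the fourth order. For instance, $Q=A_1B_2+A_2B_1$ generates two-mode squeezing, the spectrum of $\hat Q$ is the real line, and
\begin{equation}
(Q^2)^w=\hat Q^2-\tfrac12\label{neg}
\end{equation}
has negative averages. The Fefferman--Phong inequality \cite{fp,bony} shows that the Weyl operator of a nonnegative quartic is bounded below by some constant. We need to know whether, for the polynomials that occur in a Bell test, this constant can be taken to be zero.

\section{Local realism and positive polynomials}

Let the observers make choices $x$ and $y$ from finite sets and obtain real outcomes $A_x$ and $B_y$. A local model is a joint probability distribution of all the variables $A_x,B_y$ \cite{fine}. It is compared with experiment through the moments
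\begin{equation}
\langle A_x^kB_y^l\rangle,\qquad k,l\leq2,\label{mom}
\end{equation}
which we always assume to be finite. A real linear combination of the monomials in (\ref{mom}) will be called a measurable polynomial. The square in (\ref{neg}) is not measurable, because it contains $A_1A_2B_1B_2$.

Each measurable polynomial $W\geq0$ gives a Bell inequality $\langle W\rangle\geq0$, and these inequalities are complete. Indeed, the lists of moments (\ref{mom}) of local models form a convex set. A list outside its closure is strictly separated from it by a hyperplane. This means that $\langle W\rangle<0$ for some measurable $W$ whose average is nonnegative in all local models, and deterministic models show that $W\geq0$ everywhere.

Hence a list satisfying all these inequalities is reproduced by local models with any prescribed accuracy. It then satisfies also every nonlinear Bell inequality whose sides are continuous in the moments, such as those of \cite{cfrd,bed}.

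\section{Position and momentum -- no violation}
\label{sec:xp}

Our main result is the following operator inequality. \emph{Let $W(z)\geq0$ be a real polynomial of degree at most four whose fourth-degree part is}
\begin{equation}
W_4=\sum_{x,y=1}^2c_{xy}A_x^2B_y^2.\label{top}
\end{equation}
\emph{Then, for the observables (\ref{ccr}) and every Schwartz wave function $\psi$,}
\begin{equation}
\langle\psi|W^w|\psi\rangle\geq0.\label{main}
\end{equation}
Nothing is assumed about the form of the terms of lower degree.

Every measurable polynomial for two choices has the form (\ref{top}), and $(A_x^kB_y^l)^w=\hat A_x^k\hat B_y^l$. Moreover, (\ref{main}) extends for such polynomials to all states with finite moments, see Appendix \ref{appb}. \emph{Thus no state, pure or mixed, violates any second-second Bell inequality with position and momentum.}

The same conclusion holds if $A$ chooses between any two quadratures and $B$ among any number of quadratures of one mode. If all the observables of one party commute, they can be measured jointly and a local model exists \cite{fine}. Otherwise we relabel and rescale them so that (\ref{ccr}) holds, and we trace out any other modes. Each further $B_y$ is a linear combination of $B_1$ and $B_2$. Substituting these combinations into a measurable $W\geq0$ gives a nonnegative polynomial in $z$, whose Weyl operator is the measured one. Its fourth-degree part is $A_1^2h_1(B)+A_2^2h_2(B)$ with nonnegative quadratic forms $h_1,h_2$. Two such forms can be diagonalized together by a linear map of determinant one. This map is canonical, so we are back to (\ref{top}).

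To prove (\ref{main}), note first that $W\geq0$ implies $c_{xy}\geq0$. We can assume that all $c_{xy}>0$, by adding to $W$ a small multiple of $|A|^2|B|^2$ and letting it tend to zero at the end. For each nonzero Schwartz function $\psi$ we will construct a linear functional $L$ with $L(W)\geq0$. For an eigenfunction of a Weyl operator, this functional returns the eigenvalue.

\paragraph{Commuting quadratures.}
Consider pairs $\ell=(\ell_1,\ell_2)^T$ of real affine functions
\begin{equation}
\ell=uA+vB+\mathrm{const},\qquad \{\ell_1,\ell_2\}=\det u+\det v=0,
\end{equation}
where $u,v$ are $2\times2$ matrices and the $2\times4$ matrix $(u\ v)$ has rank two. The operators $\hat\ell_1,\hat\ell_2$ commute. They may involve both observers, as they serve only the proof. Define
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad s=\det u,\qquad P=u^TJv,\qquad\text{so that}\quad\det P=-s^2.
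\end{equation}
The $2\times2$ minors of $(u\ v)$ are $P_{xy}$ and $\pm s$, so $P\neq0$. We can therefore introduce the weight
\begin{equation}
\phi(\ell)=N^{-1/4},\qquad N=\sum_{xy}P_{xy}^2/c_{xy}>0.\label{weight}
\end{equation}

There is a Gaussian unitary $U$ such that $U\hat\ell_jU^\dagger$ are the two position operators \cite{folland}. Put $\langle\ell|\psi\rangle=(U\psi)(0)$. Then $\langle\ell|\hat\ell_j=0$, and $|\langle\ell|\psi\rangle|^2$ is the joint probability density of $\hat\ell_1,\hat\ell_2$ at zero, for a normalized $\psi$. Under $\ell\to Z\ell$ with an invertible matrix $Z$ we have $P\to(\det Z)P$. Both $|\langle\ell|\psi\rangle|$ and $\phi(\ell)$ are then multiplied by $|\det Z|^{-1/2}$. Their ratio
\begin{equation}
F(\ell)=|\langle\ell|\psi\rangle|/\phi(\ell)\label{ratio}
\end{equation}
depends only on the plane $\Lambda=\{z:\ell(z)=0\}$. It attains a positive maximum, see Appendix \ref{appb}.

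From now on $\ell$ is a point of this maximum. We define the weak value \cite{aav} and its real part,
\begin{equation}
\omega(\hat O)=\frac{\langle\ell|\hat O|\psi\rangle}{\langle\ell|\psi\rangle},\qquad L(f)=\mathrm{Re}\,\omega(f^w),
\end{equation}
for real polynomials $f$.

\paragraph{Squares.}
Let $Q$ be a real polynomial of degree at most two. Then $|\langle\ell|e^{it\hat Q}|\psi\rangle|=|\langle\ell(t)|\psi\rangle|$, where $\dot\ell=\{Q,\ell\}$ and $\ell(0)=\ell$. Since $F$ is maximal at $\ell$,
\begin{equation}
\mathrm{Re}\,\omega(e^{it\hat Q})\leq\phi(\ell(t))/\phi(\ell),
\end{equation}
with equality at $t=0$. Both sides are smooth in $t$. Comparing second derivatives at $t=0$ and using (\ref{moyal}), we get
\begin{equation}
L(Q^2)\geq\Gamma(Q),\qquad\Gamma(Q)=\delta(Q)-\ddot\phi/\phi.\label{sq}
\end{equation}
Here $\Gamma$ is a quadratic form in $Q$ which depends only on the second-degree part of $Q$. We denote its symmetric bilinear form by $\Gamma(Q,Q')$.

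If $Q$ vanishes on $\Lambda$, then (\ref{sq}) is an equality. To see this, write $Q=\ell_1r_1+\ell_2r_2$ with affine $r_j$, and let $\mu=\frac12\sum_j\{\ell_j,r_j\}$. Then $\hat Q=\sum_j\hat\ell_j\hat r_j-i\mu$, so $\langle\ell|\hat Q=-i\mu\langle\ell|$ and $\omega(\hat Q^2)=-\mu^2$. On the other hand, $\{Q,\ell_i\}=\sum_j\{r_j,\ell_i\}\ell_j$, and the matrix of coefficients in this relation has trace $-2\mu$. Hence $\phi(\ell(t))=e^{\mu t}\phi(\ell)$ and $\ddot\phi/\phi=\mu^2$, as required.

The quadratic form $L(Q^2)-\Gamma(Q)$ is nonnegative, so its null vectors are orthogonal to all vectors. For all $Q,Q'$ of degree at most two we obtain
\begin{equation}
L(QQ')=\Gamma(Q,Q')\qquad\text{if $Q$ vanishes on $\Lambda$.}\label{null}
\end{equation}

\paragraph{Restriction to the plane.}
Move the origin of the phase space to a point of $\Lambda$. This changes neither $W_4$ nor $\Gamma$, and now $\ell=uA+vB$. Hilbert's theorem \cite{hilbert} states that a nonnegative polynomial of degree at most four in two variables is a sum of squares of polynomials of degree at most two. Thus
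\begin{equation}
W|_\Lambda=\sum_jf_j^2.\label{hil}
\end{equation}
For $2\times2$ matrices write $\xi\cdot\eta=\sum_{xy}\xi_{xy}\eta_{xy}$. We claim that each $f_j$ is the restriction of a polynomial $Q_j=A^Tm_jB+(\text{affine terms})$, and that for some real $\lambda$ and all real $2\times2$ matrices $\xi$,
\begin{equation}
T(\xi):=\sum_{xy}c_{xy}\xi_{xy}^2+2\lambda\det\xi=\sum_j(m_j\cdot\xi)^2+\sum_i(p_i\cdot\xi)(m'_i\cdot\xi).\label{gram}
\end{equation}
Here $p_i,m'_i$ are real matrices and each $A^Tp_iB$ vanishes on $\Lambda$. There are two cases.

Suppose that $s\neq0$. Then $\Lambda$ is given by $B=KA$ with the invertible matrix $K=-v^{-1}u$. Every quadratic form on $\Lambda$ can be written as $A^TmB$, so the $Q_j$ exist. By the fourth-degree part of (\ref{hil}), the form
\begin{equation}
D(\xi)=\sum_{xy}c_{xy}\xi_{xy}^2-\sum_j(m_j\cdot\xi)^2
\end{equation}
vanishes at all $\xi=AB^T=AA^TK^T$. These matrices span the three-dimensional space of matrices $SK^T$ with symmetric $S$. This space is the hyperplane $P\cdot\xi=0$, because $A^TPB=(uA)^TJ(vB)=0$ on $\Lambda$. A quadratic form in $S$ that vanishes at all $S=AA^T$ is a multiple of $\det S$. Therefore $D(\xi)+2\lambda\det\xi$ vanishes on the hyperplane for some $\lambda$, and so it is divisible by $P\cdot\xi$. This gives (\ref{gram}) with a single term in the last sum, $p_1=P$.

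Suppose that $s=0$. Then $ua=0$ and $vb=0$ for some nonzero columns $a,b$, and $\Lambda$ consists of the points $(k_1a,k_2b)$. On $\Lambda$ the polynomial $W_4$ is proportional to $k_1^2k_2^2$, so no $f_j$ contains $k_1^2$ or $k_2^2$. Again the $Q_j$ exist. The form $D$ vanishes on the line spanned by $ab^T$, so it is a sum of products $(p_i\cdot\xi)(m_i'\cdot\xi)$ with $p_i\cdot ab^T=0$. This gives (\ref{gram}) with $\lambda=0$.

Now put $\xi=AB^T$ in (\ref{gram}), with arbitrary $A,B$. Since $\det\xi=0$, the polynomial
\begin{equation}
W-\sum_jQ_j^2-\sum_i(A^Tp_iB)(A^Tm_i'B)
\end{equation}
has degree at most three. It vanishes on $\Lambda$, so it equals $\ell_1r_1+\ell_2r_2$ with $r_j$ of degree at most two. By (\ref{null}), $L(\ell_jr_j)=\Gamma(\ell_j,r_j)=0$, because $\ell_j$ has no second-degree part. We apply (\ref{sq}) and (\ref{null}) to the remaining terms, writing $m$ for $A^Tm B$ in the arguments of $\Gamma$, and find
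\begin{equation}
L(W)\geq\sum_j\Gamma(m_j)+\sum_i\Gamma(p_i,m_i')=\frac{5s^2}{N^2}\,(N-2\lambda\det n),\qquad n_{xy}=\frac{P_{xy}}{c_{xy}}.\label{key}
\end{equation}
The equality is a direct calculation with the weight (\ref{weight}), given in Appendix \ref{appa}.

\paragraph{The sign.}
For $s=0$ the right-hand side of (\ref{key}) is zero. For $s\neq0$ take
\begin{equation}
\xi=\begin{pmatrix}\sigma n_{22}&\tau n_{21}\\-n_{12}/\tau&-n_{11}/\sigma\end{pmatrix},\qquad
\sigma=\sqrt{\frac{c_{22}}{c_{11}}},\qquad\tau=\sqrt{\frac{c_{21}}{c_{12}}}.
\end{equation}
This matrix satisfies $P\cdot\xi=0$, $\sum_{xy}c_{xy}\xi_{xy}^2=N$ and $\det\xi=-\det n$. Inserting it into (\ref{gram}), we get
\begin{equation}
N-2\lambda\det n=\sum_j(m_j\cdot\xi)^2\geq0.
\end{equation}
In both cases $L(W)\geq0$.

\paragraph{The spectrum.}
Return to the original origin, and let $\hat H_\epsilon=(W+\epsilon|z|^4)^w$ with $\epsilon>0$. The symbol of this operator is a real polynomial whose leading part is positive for $z\neq0$. Such a globally elliptic operator has an orthonormal basis of Schwartz eigenfunctions \cite[Theorem 26.3]{shubin}. Construct $L$ from any one of them, with eigenvalue $E$. Then $\omega(\hat H_\epsilon)=E$, and (\ref{sq}) with $Q=|z|^2$ gives
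\begin{equation}
E=L(W)+\epsilon L(|z|^4)\geq\epsilon\,\Gamma(|z|^2)\geq-C\epsilon.
\end{equation}
The constant $C$ depends only on the $c_{xy}$, because $\Gamma(|z|^2)$ is a continuous function of the direction of $\Lambda$, and these directions form a compact set. Hence $\langle\psi|\hat H_\epsilon|\psi\rangle\geq-C\epsilon$ for every normalized Schwartz function $\psi$. The limit $\epsilon\to0$ at fixed $\psi$ yields (\ref{main}), which ends the proof.

\section{Many choices -- unbounded violation}

We now allow arbitrary observables and $M$ choices for each observer. Consider inequalities
\begin{equation}
\Big\langle\sum_{xy}t_{xy}A_xB_y\Big\rangle^2\leq\sum_{xy}c_{xy}\langle A_x^2B_y^2\rangle\label{class}
\end{equation}
that hold in all local models, which forces $c_{xy}\geq0$. We measure the violation by the ratio $V$ of the left side to the right side. If all $c_{xy}$ are equal, quantum mechanics gives $V\leq1$ \cite{salles}. The three-choice example of \cite{bed}, optimized over the scale of the outcomes, is a limit of inequalities (\ref{class}) with $V\to9/8$.

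\emph{For every $\epsilon>0$ and all sufficiently large $M$, the largest quantum violation satisfies}
\begin{equation}
M^{1-\epsilon}\leq\sup V\leq M.\label{bounds}
\end{equation}
\emph{The upper bound holds in any theory, and the lower bound is reached by projections on a maximally entangled state.}

To prove the upper bound, fix $x$. Apply (\ref{class}) to the deterministic model with $A_x=1$, all other $A_{x'}=0$, and each $B_y$ equal to the measured value of $\langle A_xB_y\rangle$. This gives
\begin{equation}
\Big(\sum_yt_{xy}\langle A_xB_y\rangle\Big)^2\leq\sum_yc_{xy}\langle A_xB_y\rangle^2\leq\sum_yc_{xy}\langle A_x^2B_y^2\rangle.
\end{equation}
Summation over $x$ and the Cauchy--Schwarz inequality show that $V\leq M$.

For the lower bound we use orthogonality graphs, a known source of Bell tests with discrete outcomes and low detection efficiency \cite{massar,xu}. Here we need an inequality that does not restrict the outcomes. Take a graph on the $M$ choices, and let $\alpha$ be the largest size of an independent set, that is, a set of pairwise nonadjacent vertices. The inequality is
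\begin{equation}
\Big(\sum_x\langle A_xB_x\rangle\Big)^2\leq\alpha\sum_{x\simeq y}\langle A_x^2B_y^2\rangle,\label{graph}
\end{equation}
where the last sum runs over ordered pairs of equal or adjacent vertices.

It follows from the Motzkin--Straus theorem \cite{ms}, which states that $(\sum_xw_x)^2\leq\alpha\sum_{x\simeq y}w_xw_y$ for all $w_x\geq0$. We take $w_x=|A_xB_x|$ and use
\begin{equation}
w_xw_y=|A_xB_y|\,|A_yB_x|\leq(A_x^2B_y^2+A_y^2B_x^2)/2.
\end{equation}
Then we average, and bound the square of the mean by the mean of the square.

In the quantum case, assign to the vertices unit vectors $e_x\in\mathbb R^d$ that are orthogonal for adjacent vertices. Let $\hat A_x$ and $\hat B_x$ project on $e_x$, and let the state be $\sum_j|jj\rangle/\sqrt d$. Then $\langle A_xB_y\rangle=\langle A_x^2B_y^2\rangle=(e_x^Te_y)^2/d$. The two sides of (\ref{graph}) are $(M/d)^2$ and $\alpha M/d$, so
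\begin{equation}
V=\frac{M}{\alpha d}.\label{viol}
\end{equation}

Let $q$ be a prime. Take as vertices all $M_0=\binom{4q-1}{2q-1}$ subsets $x$ of $\{1,\dots,4q-1\}$ with $2q-1$ elements, adjacent when they share exactly $q-1$ elements. The Frankl--Wilson theorem \cite{fw} states that an independent set of this graph has at most $\binom{4q-1}{q-1}$ vertices. Hence
\begin{equation}
\frac{M_0}{\alpha}\geq\prod_{i=1}^q\frac{2q+i}{q+i-1}\geq(3/2)^q.\label{fw}
\end{equation}
Put $d=4q$, and let $e_x$ have the entries $1/\sqrt d$ on $x\cup\{4q\}$ and $-1/\sqrt d$ elsewhere. Then $e_x^Te_y=(|x\cap y|-q+1)/q$ vanishes for adjacent vertices. By (\ref{viol}), $V\geq(3/2)^{d/4}/d$, which is exponential in the dimension.

To obtain (\ref{bounds}) we take a randomized product of this graph \cite{bs,feige}. Given $M$, let $k$ be the least positive integer with $(3/2)^{qk}\geq M$. Draw $M$ words of length $k$ independently and uniformly, the letters being the above $M_0$ vertices. Each draw is one choice. Two choices are adjacent if their letters at some position are adjacent, and the tensor products of the vectors $e_x$ are then orthogonal, in dimension $(4q)^k$.

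The words of an independent set lie in a product $I_1\times\dots\times I_k$ of independent sets of letters. There are at most $2^{M_0k}$ such products. By (\ref{fw}), a random word falls into a given one with probability at most $1/M$. The probability that at least $r$ draws fall into it is therefore at most $\binom MrM^{-r}\leq1/r!$. For $r=M_0k+2$ we have $r!>2^{M_0k}$, so some outcome of the drawing has $\alpha\leq M_0k+1$. For this outcome,
\begin{equation}
V\geq\frac{M}{(4q)^k(M_0k+1)}\geq\frac{M^{1-\gamma}}{4q\,(M_0k+1)},\qquad\gamma=\frac{\ln4q}{q\ln(3/2)}.
\end{equation}
We fix $q$ so large that $\gamma<\epsilon$. Since $k$ grows only logarithmically with $M$, the lower bound in (\ref{bounds}) follows.

The ratio $V$ also measures the tolerance to losses. Suppose that each detector works independently with probability $\eta$ and otherwise reports $0$. All the moments in (\ref{graph}) are then multiplied by $\eta^2$, and the violation survives as long as $\eta^2V>1$.

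\section{Discussion and outlook}

By (\ref{main}), the second-second moments of position and momentum of two observers never contradict local realism, although fourth-order moments can reveal the negativity of the Wigner function. A moment-based test with these observables must therefore use higher moments or more observers. By (\ref{bounds}), the same moments of other observables allow violations almost as large as in any theory. The latter construction is asymptotic and relies on many correlations being zero, so we do not propose it as an experiment.

The following questions remain open.
\begin{itemize}
\item Is there a violation when both observers choose among three or more quadratures, or when one of them has many quadratures of several modes? The fourth-degree part then need not reduce to (\ref{top}).
\item What is the lowest order of moments at which position and momentum of two observers become nonlocal?
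\item Can the lower bound in (\ref{bounds}) be raised to a constant times $M$?
\end{itemize}

\appendix

\section{Second derivative of the weight}
\label{appa}

We prove the equality in (\ref{key}). Denote the cofactor matrix by
\begin{equation}
\tilde\xi=\begin{pmatrix}\xi_{22}&-\xi_{21}\\-\xi_{12}&\xi_{11}\end{pmatrix},\qquad
\xi\cdot\tilde\xi=2\det\xi,\qquad\tilde\xi\cdot\tilde\eta=\xi\cdot\eta.
\end{equation}
For $Q=A^TmB$, the equation $\dot\ell=\{Q,\ell\}$ reads
\begin{equation}
\dot u=vJ^Tm^T,\qquad\dot v=uJ^Tm.
\end{equation}
Using $u^TJu=sJ$ and $v^TJv=-sJ$, we find
\begin{equation}
\dot P=mJ\,v^TJv+u^TJu\,J^Tm=2sm.
\end{equation}
Differentiation of $u^TJu=sJ$ gives $\dot sJ=PJ^Tm^T-(PJ^Tm^T)^T$, that is, $\dot s=-\tilde P\cdot m$. Therefore
\begin{equation}
\dot N=4s\,n\cdot m,\qquad\ddot N=8s^2\sum_{xy}\frac{m_{xy}^2}{c_{xy}}-4(\tilde P\cdot m)(n\cdot m).
\end{equation}
Since $-\ddot\phi/\phi=\ddot N/(4N)-5\dot N^2/(16N^2)$, the form in (\ref{sq}) is
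\begin{equation}
\Gamma(m)=\frac{\det m}2+\frac{2s^2}N\sum_{xy}\frac{m_{xy}^2}{c_{xy}}-\frac{(\tilde P\cdot m)(n\cdot m)}N-\frac{5s^2(n\cdot m)^2}{N^2}.\label{gam}
\end{equation}

This is a linear combination of products $(\xi\cdot m)(\eta\cdot m)$ with fixed matrices $\xi,\eta$. By the polarized form of (\ref{gram}), in the sum $\sum_j\Gamma(m_j)+\sum_i\Gamma(p_i,m_i')$ each such product contributes
\begin{equation}
T(\xi,\eta)=\sum_{xy}c_{xy}\xi_{xy}\eta_{xy}+\lambda\,\xi\cdot\tilde\eta.
\end{equation}
Thus $m_{xy}^2$ contributes $c_{xy}$, $m_{11}m_{22}$ contributes $\lambda$, and $m_{12}m_{21}$ contributes $-\lambda$. Furthermore,
\begin{equation}
T(\tilde P,n)=\tilde P\cdot P+\lambda P\cdot n=-2s^2+\lambda N,\qquad T(n,n)=N+2\lambda\det n.
\end{equation}
The four terms of (\ref{gam}) add up to
\begin{equation}
\lambda+\frac{8s^2}N+\Big(\frac{2s^2}N-\lambda\Big)-\frac{5s^2}{N^2}(N+2\lambda\det n)=\frac{5s^2}{N^2}(N-2\lambda\det n),
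\end{equation}
as claimed.

\section{Existence of the maximum and general states}
\label{appb}

We first show that (\ref{ratio}) attains its maximum. By a change $\ell\to Z\ell$ we make the rows of $(u\ v)$ orthonormal. The unitary $U$ can then be taken as a passive transformation $R$, composed of beam splitters and phase shifts, followed by a translation. Hence $|\langle\ell|\psi\rangle|=|(R\psi)(a)|$ with $R$ in the compact group $\mathrm U(2)$ and $a\in\mathbb R^2$, while $\phi$ is a positive continuous function of $R$ alone.

The group acts continuously on the Schwartz space \cite{folland}, so the functions $R\psi$ form a compact subset of it. Thus $F$ is continuous in $(R,a)$ and tends to zero as $|a|\to\infty$, uniformly in $R$. It is not identically zero, so it has a positive maximum.

We now extend (\ref{main}), for measurable $W$, to states with finite moments (\ref{mom}). For such a pure state the four vectors $\hat A_x\hat B_y\psi$ are square integrable. The product of the two creation operators is a linear combination of the $\hat A_x\hat B_y$, so the Fock coefficients of $\psi$ satisfy
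\begin{equation}
\|\psi\|_*^2=\sum_{j,k\geq0}(j+1)(k+1)|\psi_{jk}|^2<\infty.
\end{equation}
The operators $\hat 1$, $\hat A_x$, $\hat B_y$ and $\hat A_x\hat B_y$ are bounded from this norm to the usual one. Each moment (\ref{mom}) is a scalar product of two vectors obtained by applying these operators to $\psi$, so it is continuous in $\|\cdot\|_*$. This remains true when $\hat B_y$ is any linear combination of $\hat B_1$ and $\hat B_2$.

The finite Fock truncations of $\psi$ are Schwartz functions and converge to $\psi$ in $\|\cdot\|_*$, so $\langle W\rangle\geq0$ passes to the limit. Finally, a mixed state with finite moments is a countable mixture of pure states with finite moments, and the inequality follows by averaging.

\end{document}
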